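\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Boundary terms and the zero-temperature limit of finite-density integrals at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a one-loop integral at finite chemical potential, the zero-temperature limit of the Matsubara sum agrees with performing the spatial integral first, and with the residue theorem once boundary terms are added. We extend this statement to vacuum graphs with any number of loops, complex exponents, polynomial numerators, masses and chemical potentials. In a fixed dimension the extension is false: we exhibit ultraviolet-finite three-loop integrals with only fermionic lines that diverge as $T\to0$ in $d=3$. We prove that the dimension regulates all such Fermi-surface singularities. Above an explicit value of $\Re d$, the limit exists and equals both the spatial-first integral and a sum over spanning trees that contains every boundary term. For generic $d$, the sum-integral has a complete low-temperature expansion. It consists of an even Sommerfeld series, whose constant term is the analytically continued zero-temperature integral, and of terms $T^{ad+b}\ln^jT$ with $a\geq1/2$.
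\end{abstract}
\maketitle

\section{Introduction}

Perturbative calculations in cold and dense matter involve three operations whose order can matter: the limit $T\to0$, the integration over frequencies, and the dimensionally regularized \cite{tHV} integration over spatial momenta. The simplest illustration is the one-loop integral
\begin{equation}\label{oneloop}
\int_{-\infty}^{\infty}\frac{\dd p_0}{2\pi}\int_p\frac{1}{[(p_0+i\mu)^2+p^2]^\alpha}
=-\frac{\mu^{d+1-2\alpha}}{(4\pi)^{d/2}\,\Gamma(\alpha)\,\Gamma(\frac d2+1-\alpha)\,(d+1-2\alpha)},
\end{equation}
where $\int_p=\int\dd^dp/(2\pi)^d$ is performed first and $\overline{\rm MS}$ factors are omitted. Gorda, \"Osterman and S\"appi \cite{GOS} showed that Eq.~\eqref{oneloop} is the $T\to0$ limit of the Matsubara sum. They found that taking residues in $p_0$ first gives a different value for $\alpha=2,3,\dots$, and that derivatives of the step function at the Fermi surface restore the agreement. They also treated non-integer $\alpha$, which arises when subloops are integrated out \cite{Vuorinen}.

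These boundary terms have since been built into integration-by-parts relations, with applications at two loops \cite{OSV}, and studied in one-loop correlation functions \cite{TGB,NO}. At general loop order, the cutting rules of Ref.~\cite{Ghisoiu} have been followed by thermal loop-tree duality \cite{NPS} and by new cutting rules \cite{ADK}, which have delivered the four-loop pressure of cold quark matter \cite{ADK,fourloop}. These methods transform the integrand and are formulated for integer exponents. To our knowledge, it has not been shown for a general graph that the limit $T\to0$ may be taken under the integrals, or what the zero-temperature integral represents when it may not. Convergence as $T\to0$ has been proved for renormalized diagrams of many-fermion models in integer dimension \cite{FKST}. There the self-energy insertions are subtracted on the Fermi surface, whereas the raised propagators of interest here are unsubtracted.

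In this paper we answer both questions for dimensionally regularized vacuum graphs, with no genericity assumption on the masses or Fermi momenta. Massless quarks with equal chemical potentials, coupled to massless gluons, are thus included. The main observation is that the squared spatial momenta of distinct lines are independent variables, whose joint distribution becomes smoother as $d$ grows. Large $d$, a familiar regulator for massless lines, therefore also regulates Fermi surfaces. The tools we combine with this observation are known: Hepp sectors \cite{Hepp,Speer}, the measure behind the Baikov representation \cite{Baikov}, Gaudin's summation formula \cite{Gaudin,BR}, and resolution of singularities \cite{Atiyah}.

Section~\ref{sec:example} shows by example how the one-loop statement fails in $d=3$. In Sec.~\ref{sec:general} we prove that the limit exists for large $d$ and equals the spatial-first integral. Section~\ref{sec:boundary} reverses the order of integration and obtains the boundary terms, and Sec.~\ref{sec:dimension} continues the result to arbitrary $d$. The theorem is stated in full in Sec.~\ref{sec:results}, which can be read directly after the definitions in Sec.~\ref{sec:defs}.

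\section{Beyond One Loop: Example Case}\label{sec:example}

Consider two vertices joined by four massless fermionic lines in $d=3$, with exponents $\alpha_1,\dots,\alpha_4$. With all lines directed the same way, the frequencies obey $\sum_e\omega_e=0$, and we take the chemical potentials to be $(\mu,\mu,-\mu,-\mu)$ with $\mu>0$. Set $w_e=\sgn(\omega_e)(\omega_e+i\mu_e)$ and $W=\sum_ew_e$. We perform the spatial integrals in position space, using
\begin{equation}
\int_p\frac{e^{i\mathbf p\cdot\mathbf r}}{(p^2+w^2)^2}=\frac{e^{-wr}}{8\pi w},\qquad
\int_p\frac{e^{i\mathbf p\cdot\mathbf r}}{(p^2+w^2)^3}=\frac{(1+wr)e^{-wr}}{32\pi w^3}.
\end{equation}
This gives the convergent sums
\begin{align}
S_{2222}&=T^3\sum_\omega\frac{1}{(8\pi)^3\,w_1w_2w_3w_4\,W^3},\\
S_{3322}&=T^3\sum_\omega\frac{1}{2^{14}\pi^3\,w_1^3w_2^3w_3w_4}\left[\frac{2}{W^3}+\frac{6(w_1+w_2)}{W^4}+\frac{24w_1w_2}{W^5}\right].
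\end{align}

We always have $|w_e|\geq\max(\mu,|\omega_e|)$. For most sign patterns of the frequencies we also have $|W|\geq\max(2\mu,\sum_e|\omega_e|)$, and their contribution stays bounded as $T\to0$. The exceptions are the four patterns with $\omega_1\omega_2<0$ and $\omega_3\omega_4<0$, for which $\mu$ cancels from $W$. In each of these, the two positive frequencies add up to $2\pi Tn$ with $n\geq1$. There are $n^2$ terms for each $n$, and $W=4\pi Tn$. The terms with $n>\mu/T$ have a bounded sum, while for the others both $w_1w_2$ and $w_3w_4$ equal $\mu^2[1+O(nT/\mu)]$. Hence
\begin{equation}\label{example}
S_{2222}=\frac{\ln(\mu/T)}{2^{13}\pi^6\mu^4}+O(1),\qquad
S_{3322}=\frac{3\zeta(3)}{2^{19}\pi^8\mu^6T^2}\left[1+O(T/\mu)\right].
\end{equation}

Neither limit exists, although there is no ultraviolet divergence and no bosonic line. No finite boundary term can therefore reproduce it. The divergence occurs because the Fermi-surface oscillations of the four propagators cancel at large distances, a mechanism also responsible for the non-analytic terms of Fermi-liquid theory \cite{CM}. A statement valid at all loop orders must make essential use of the dimension.

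\section{General Graphs}\label{sec:general}

\subsection{Definitions}\label{sec:defs}

Take a connected vacuum graph with $L$ loops and lines $e=1,\dots,N$. Lines that carry no loop momentum give constant factors and are contracted. We assume that lines carrying the same momentum have equal masses, and merge them by adding their exponents. The graph then stays connected when any two lines are removed.

The lines outside a spanning tree carry the loop momenta $\mathbf p_i$, and $\mathbf p_e=\sum_iv_{ei}\mathbf p_i$ with $v_{ei}\in\{0,\pm1\}$. The frequencies $\omega_e$ and the chemical potentials $\mu_e$ obey the same relations. Each loop frequency runs over either the odd or the even multiples of $\pi T$, and a line is fermionic if $\omega_e$ is an odd multiple. For bosonic lines we require $\mu_e=0$ or $|\mu_e|<m_e$. Writing $z_e=\omega_e+i\mu_e$, $E_e^2=p_e^2+m_e^2$ and $G_{ij}=\mathbf p_i\cdot\mathbf p_j$, we define
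\begin{equation}\label{S}
S(T)=T^L\sum_\omega\int_{p_1\dots p_L}\frac{P(G)}{(1+\sum_ep_e^2)^\lambda}\prod_eg_e(z_e),\qquad
g_e(z)=\frac{z^{q_e}}{(z^2+E_e^2)^{\alpha_e}}.
\end{equation}
Here $P$ is a polynomial, the $q_e$ are non-negative integers, powers take their principal values, and the unit of mass is arbitrary. By linearity this covers every polynomial numerator. Since a power of a denominator can be moved into the numerator, we may assume $\Re\alpha_e>0$. We call a line \emph{gapless} if $|\mu_e|\geq m_e$, and put
\begin{equation}
\sigma=\sum_{e\ \text{gapless}}\Re\alpha_e .
\end{equation}

For complex $d$, the spatial measure is
\begin{equation}\label{gram}
\int_{p_1\dots p_L}=\frac{(4\pi)^{-Ld/2}}{\pi^{L(L-1)/4}\prod_{i=0}^{L-1}\Gamma(\frac{d-i}{2})}\int_{G>0}\dd G\,(\det G)^{(d-L-1)/2}.
\end{equation}
The parameter $\lambda$ is an auxiliary ultraviolet regulator. Equation~\eqref{S} converges absolutely in a domain $\mathcal D$, in which $2\Re\alpha_e>q_e+1$, $\Re d$ is large compared with the exponents, and $\Re\lambda$ is large compared with $d$. The dimensionally regularized sum-integral is obtained by continuing to $\lambda=0$ at generic $\alpha$ and $d$, and then continuing in $\alpha$ and $d$. We will see that this is the usual definition by sector decomposition. The \emph{spatial-first integral} $I$ is defined in the same way, with $T^L\sum_\omega$ replaced by $\int\dd^L\omega/(2\pi)^L$, performed last. Throughout, $c$ and $C$ denote positive constants independent of $T$.

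We need one property of the graph. Let $M(s)=\sum_es_ev_ev_e^{\mathsf T}$. After a line $e$ is removed, no single further line disconnects the graph. By Menger's theorem, the endpoints of $e$ are then joined by two paths with no line in common. Together with $e$, these paths form two cycles that share only $e$; for a self-loop, both cycles are $e$ itself. If $a,a'\in\mathbb Z^L$ are the unit flows around the two cycles, directed along $e$, then
\begin{equation}\label{menger}
a^{\mathsf T}M(s)\,a'=\sum_fs_f\,(v_f\cdot a)(v_f\cdot a')=s_e,\qquad\text{so that}\qquad|s_e|\leq C\|M(s)\|.
\end{equation}

In particular, the $y_e\equiv p_e^2=v_e^{\mathsf T}Gv_e$ are linearly independent functions of $G$. We complete them to linear coordinates and integrate out the other coordinates, whose range is bounded because $\operatorname{tr}G\leq\sum_ey_e$. This defines a weight $\psi$ by
\begin{equation}\label{psi}
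\int_{p_1\dots p_L}\frac{P(G)}{(1+\sum_ep_e^2)^\lambda}\,h(p_1^2,\dots,p_N^2)=\int_{\mathbb R^N}\dd^Ny\,\psi(y)\,h(y).
\end{equation}
The density in Eq.~\eqref{gram}, extended by zero, has continuous derivatives of all orders below $(\Re d-L-1)/2$. For large enough $d$ and $\lambda$, the weight $\psi$ therefore has any prescribed number of continuous derivatives, which decay faster than any prescribed power. It vanishes for $y_e<0$, and hence to high order at $y_e=0$. This last property makes the bosonic zero modes integrable in $\mathcal D$.

\subsection{Spatial-Temporal Integration Order}\label{sec:spatial}

We represent each propagator as
\begin{equation}
(z_e^2+E_e^2)^{-\alpha_e}=\frac1{\Gamma(\alpha_e)}\int\dd s_e\,s_e^{\alpha_e-1}e^{-s_e(z_e^2+E_e^2)}.
\end{equation}
The contour first runs from $0$ to $1$. For a gapless line with $\mu_e\neq0$, which we call a \emph{Fermi line}, it continues vertically to $1-i\sgn(\mu_e\omega_e)\infty$. For all other lines it continues along the real axis. We call a line \emph{short} on the first part of its contour and \emph{long} on the second. A long line obeys
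\begin{equation}\label{long}
\big|e^{-s_e(z_e^2+m_e^2)}\big|\leq e^{\mu_e^2-\omega_e^2},
\end{equation}
with an additional factor $e^{-cs_e}$ if it is not gapless. The regulator is represented similarly, with a real parameter $s_0$ and weight $s_0^{\lambda-1}e^{-s_0}/\Gamma(\lambda)$. The spatial integral is then Gaussian. It gives $(4\pi)^{-Ld/2}\det M(s+s_0)^{-d/2}$ times a polynomial in the entries of $M(s+s_0)^{-1}$, where $s+s_0$ has components $s_e+s_0$.

We first isolate the ultraviolet singularities, following Refs.~\cite{Hepp,Speer}. Suppose that $s_0\leq1$. Order $s_0$ and the short parameters, and write the $j$th smallest as $t_jt_{j+1}\cdots$ with all $t_j\in[0,1]$. Build a spanning tree by going through the short lines in increasing order and then through the long ones, skipping every line that would close a cycle. The skipped short lines $a=1,\dots,\ell$ define loops that consist of short lines only, and $s_a$ is the largest parameter in loop $a$. The other $r=L-\ell$ loop momenta are carried by long lines. We mark the two groups of loop variables by one and two primes.

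Let $M_{11},M_{12},M_{21},M_{22}$ be the corresponding blocks of the short-line part of $M(s)$. Long lines contribute only to the second diagonal block. With $\Delta=\operatorname{diag}(s_a)$, we have $\Delta\leq M_{11}\leq C\Delta$, and row $a$ is divisible by $s_a$ as a polynomial in $t$. Thus $\Delta^{-1}M_{11}$ is smooth on the closed cube of the $t_j$ and has determinant at least 1. It follows that
\begin{equation}
\frac{\det M_{11}}{\det\Delta}\geq1,\qquad M_{11}^{-1}\Delta,\qquad K=M_{11}^{-1}M_{12},\qquad Q=M_{22}-M_{21}K\geq0
\end{equation}
are all smooth in $t$. The same holds with $s$ replaced by $s+s_0$, because $s_a+s_0$ is $\max(s_a,s_0)$ times a positive smooth function. The spatial determinant factorizes as
\begin{equation}\label{B}
\det M(s+s_0)=\det M_{11}(s+s_0)\,\det B,\qquad B=Q(s+s_0)+\sum_{e\ \text{long}}(s_e+s_0)\,v_e''v_e''^{\mathsf T}.
\end{equation}

The frequencies $\omega'$ do not enter the long lines, and so do not affect the contours. Completing the square leaves a factor $e^{-z''^{\mathsf T}Qz''}$, and Poisson summation gives
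\begin{equation}
T^\ell\sum_{\omega'}e^{-(z'+Kz'')^{\mathsf T}M_{11}(z'+Kz'')}
=\frac{(4\pi)^{-\ell/2}}{\sqrt{\det M_{11}}}\sum_{n\in\mathbb Z^\ell}\pm\exp\left[-\frac{n^{\mathsf T}M_{11}^{-1}n}{4T^2}-\frac{in\cdot(i\mu'+Kz'')}{T}\right],
\end{equation}
with a plus sign for $n=0$. The imaginary part of $Kz''$ is bounded, and $n^{\mathsf T}M_{11}^{-1}n\geq c\sum_an_a^2/s_a$. Derivatives of the exponential with respect to $t$ only produce powers of $n$, $1/T$, $\omega''$, and of those $1/s_a$ for which $n_a\neq0$. The terms with $n\neq0$ are therefore $O(T^\infty)$ times a polynomial in $\omega''$, and so are all their $t$-derivatives. A numerator inserts polynomials in $z''$, $n/T$, $K$, $M_{11}^{-1}$ and $B^{-1}$.

Each sector consequently contributes
\begin{equation}\label{sector}
\frac1{\Gamma(\lambda)}\int_0^1\prod_j\dd t_j\,t_j^{\nu_j-1}\Big[T^r\sum_{\omega''}f(t,\omega'')+O(T^\infty)\Big],
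\end{equation}
where $f$ contains the integrals over the long parameters. Let $\gamma_j$ be the set of lines among the $j$ smallest parameters, and let $L_j$ be its number of loops. Then
\begin{equation}\label{nu}
\nu_j=\sum_{e\in\gamma_j}\alpha_e-n_j+
\begin{cases}
-L_j/2&\text{if $s_0$ is not among the $j$ smallest},\\
\lambda-L_j(d+1)/2&\text{if it is}.
\end{cases}
\end{equation}
The integer $n_j\geq0$ comes from the numerator and vanishes if $L_j=0$.

For $s_0\geq1$, we leave $s_0$ out of the ordering, take $B=M(s+s_0)$ without factorizing it, and include the $s_0$ integral in $f$. Equation~\eqref{sector} still holds, with only the first case of Eq.~\eqref{nu}.

\subsection{The Zero-Temperature Limit}\label{sec:limit}

The Fermi surfaces now appear only through the lack of damping at large $|s_e|$, and the determinant supplies the missing decay. Each loop momentum on which $B$ acts is carried by a line with $\Re(s_e+s_0)\geq1$, so $\Re B\geq1$. All singular values of $B$ are then at least 1, which gives $\|B^{-1}\|\leq1$ and $|\det B|\geq\|B\|$. Since $Q$ is bounded, Eq.~\eqref{menger} applied to the long lines yields
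\begin{equation}\label{key}
|\det B|\geq c\max_{e\ \text{long}}|s_e|.
\end{equation}
This bound holds for every choice of contour directions, so it is insensitive to cancellations like the one in Sec.~\ref{sec:example}.

The eigenvalues of $B$ have positive real parts, so $|\det B^{-d/2}|\leq C|\det B|^{-\Re d/2}$. A $t$-derivative of this determinant produces bounded factors, because $B^{-1}$ and $\partial_tB$ are bounded. An $\omega''$-derivative at fixed contours costs at most one power of a long $|s_e|$ and one of $1+|\omega''|$. Also, $e^{-z''^{\mathsf T}Qz''}$ is bounded because $Q\geq0$. Using Eqs.~\eqref{long} and \eqref{key}, any derivative of $f$ with at most $k$ derivatives in $\omega''$, and any number in $t$, is bounded by
\begin{equation}\label{bound}
C\,e^{-|\omega''|^2/2}\int_1^\infty\prod_{e\ \text{long, gapless}}\dd u_e\,u_e^{\Re\alpha_e-1}\,\big(\max_eu_e\big)^{k-\Re d/2}.
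\end{equation}
The integral converges if $\Re d>2\sigma+2k$, which we now assume, with $k\geq1$ an integer. The same estimate justifies the $O(T^\infty)$ term in Eq.~\eqref{sector}.

The hyperplanes $\omega_e=0$ of the long Fermi lines cut $\omega''$-space into rational polyhedral cones. No Matsubara point lies on these hyperplanes. Within each cone the contours are fixed, so $f$ has $k$ continuous derivatives up to the boundary. Divide each cone into half-open simplicial rational cones. The Matsubara points in such a cone form finitely many translates of a grid generated by non-negative multiples of $r$ lattice vectors. We apply the Euler--Maclaurin formula in these $r$ directions in turn, each time up to total order $k$. The remainders involve only derivatives covered by Eq.~\eqref{bound}, and we find
\begin{equation}
T^r\sum_{\omega''}f=\sum_{j<k}T^jf_j(t)+O(T^k),\qquad f_0=\int\frac{\dd^r\omega''}{(2\pi)^r}\,f,
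\end{equation}
together with the same estimate for every $t$-derivative.

Integration by parts continues $\int_0^1\dd t\,t^{\nu-1}h(t)$ to all $\nu\neq0,-1,\dots$ and bounds it by finitely many derivatives of $h$. The expansion therefore survives the continuation of Eq.~\eqref{sector}:
\begin{equation}\label{expansion}
S(T)=\sum_{j<k}I_jT^j+O(T^k),\qquad\Re d>2\sigma+2k.
\end{equation}
The coefficients are meromorphic in $(\alpha,d,\lambda)$, and the remainder is locally uniform away from the poles. Where all $\Re\nu_j>0$, the parameter and frequency integrals in $I_0$ converge absolutely and can be interchanged. This shows that $I_0=I$.

It remains to set $\lambda=0$. For large $\Re\alpha_e$, the exponents in the first case of Eq.~\eqref{nu} have positive real parts. For generic $d$, the only pole at $\lambda=0$ then comes from $\nu_1=\lambda$, in the sectors where $s_0$ is the smallest parameter. It cancels the zero of $1/\Gamma(\lambda)$ and sets $s_0=0$, while all other sectors drop out. What remains is the usual sector decomposition with no auxiliary regulator. It is holomorphic for all $\Re\alpha_e>0$, except possibly at the ultraviolet poles
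\begin{equation}\label{UV}
\sum_{e\in\gamma}\alpha_e-L_\gamma\frac{d+1}2\in\mathbb Z
\end{equation}
of subgraphs $\gamma$ with $L_\gamma>0$ loops. Equation~\eqref{expansion} holds at $\lambda=0$ away from these poles.

\section{Boundary Terms at Any Loop Order}\label{sec:boundary}

We now perform the frequency sums first. We work in $\mathcal D$, with $d$ and $\lambda$ large enough for all derivatives used below.

Consider $h(u)=\int\dd y\,\psi(y)(y+u)^{-\alpha}$ in a single variable. Repeated integration by parts in $y$ removes the singularity, so $h$ and any prescribed number of its derivatives extend continuously to both sides of the cut $u\leq0$. They obey $|h^{(j)}(u)|\leq C(1+|u|)^{-\Re\alpha-j}$. To see this at large $|u|$, split $\psi$ smoothly at $y\approx|u|/2$. The inner part is nonsingular and obeys the bound directly, while the outer part is negligible after integration by parts.

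The $y_e$ are independent, so this argument can be applied to each line in turn. The function $F(z)=\int\dd^Ny\,\psi\prod_eg_e(z_e)$ of $N$ independent variables $z_e$ is thus holomorphic for $\Re z_e\neq0$. It is differentiable as often as needed up to $\Re z_e=0$ from either side, and is bounded by $C\prod_e(1+|z_e|)^{q_e-2\Re\alpha_e}$. Cauchy's formula in each variable gives
\begin{equation}\label{spectral}
F(z)=\int\frac{\dd^Nx}{\prod_e(x_e+iz_e)}\int\dd^Ny\,\psi(y)\prod_e\rho_e(x_e),
\end{equation}
with the discontinuities
\begin{equation}\label{rho}
\rho_e(x)=\frac{g_e(ix-0)-g_e(ix+0)}{2\pi i}=(ix)^{q_e}\sgn(x)\,\frac{(x^2-E_e^2)_+^{-\alpha_e}}{\Gamma(\alpha_e)\Gamma(1-\alpha_e)}.
\end{equation}
These are distributions in $y_e$ that are entire in $\alpha_e$. The $y$ integral vanishes for $|x_e|<m_e$, and vanishes to high order at $x_e=0$ if $m_e=0$. Equation~\eqref{spectral} therefore also covers the bosonic zero modes.

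Put $\xi_e=x_e-\mu_e$, so that $x_e+iz_e=\xi_e+i\omega_e$. The frequency sum may be taken under the $x$ integral. Without self-loops it converges absolutely, since every subgraph has more lines than loops. A self-loop contributes a separate single sum, which converges boundedly with the usual factor $e^{i\omega0^+}$.

For a spanning tree $\cT$, write $\mathbf p_f=\sum_{e\notin\cT}v_{fe}\mathbf p_e$ for $f\in\cT$, and define the nonzero numbers
\begin{equation}
\tau_e=2^{-e}+\sum_{f\in\cT}v_{fe}2^{-f},\qquad\eta_f=2^{-f}-\sum_{e\notin\cT}v_{fe}2^{-e}.
\end{equation}
With convergence factors $\exp(i\omega_e2^{-e}0^+)$, Gaudin's formula \cite{Gaudin,BR} states that, for generic complex $\xi_e$,
\begin{equation}\label{gaudin}
T^L\sum_\omega\prod_e\frac1{\xi_e+i\omega_e}=\sum_\cT\prod_{e\notin\cT}\mathcal N_e(\xi_e)\prod_{f\in\cT}\frac1{\xi_f-\sum_{e\notin\cT}v_{fe}\xi_e}.
\end{equation}
Here $\mathcal N_e(\xi)=\theta(\tau_e)-(e^{\xi/T}+1)^{-1}$ for fermions, and $\mathcal N_e(\xi)=\theta(\tau_e)+(e^{\xi/T}-1)^{-1}$ for bosons.

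To separate the terms, we shift $z_e\to z_e+2^{-e}\delta$ with small $\delta>0$. Since the chemical potentials are conserved, the tree denominators become $x_f-X_f+i\delta\eta_f$, where $X_f=\sum_{e\notin\cT}v_{fe}x_e$. The $x_f$ integrals then undo the spectral representation and return $g_f(iX_f+\delta\eta_f)$. The bounds on $F$ allow us to take $\delta\to0$, with the result
\begin{align}
S(T)&=\sum_\cT\int\dd^Lx\prod_{e\notin\cT}\mathcal N_e(x_e-\mu_e)\,J_\cT(x),\label{tree}\\
J_\cT(x)&=\int\dd^Ny\,\psi(y)\prod_{e\notin\cT}\rho_e(x_e)\prod_{f\in\cT}\frac{(iX_f)^{q_f}}{(E_f^2-X_f^2+i0\,\eta_fX_f)^{\alpha_f}}.
\end{align}

The function $J_\cT$ depends on neither $T$ nor the chemical potentials. It is a combination of boundary values of $F$, and so is integrable together with as many derivatives as we need. On a bosonic line it vanishes near $x_e=\mu_e$, or to high order at that point, so the thermal part of a Bose factor contributes $O(T^k)$. On a fermionic line, the ordinary Sommerfeld expansion applies. Comparing with Eq.~\eqref{expansion}, we obtain the identity of formal power series
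\begin{equation}\label{augmented}
\sum_jI_jT^j=\sum_\cT\int\dd^Lx\prod_{e\notin\cT}\Big[\mathcal S_e\,\theta(x_e-\mu_e)-\theta(-\tau_e)\Big]J_\cT(x),\qquad
\mathcal S_e=\frac{\pi T\partial_{\mu_e}}{\sin(\pi T\partial_{\mu_e})},
\end{equation}
where $\mathcal S_e$ acts only on the step function next to it, and is replaced by 1 for bosons. The odd coefficients $I_j$ vanish in $\mathcal D$, and hence identically. Setting all $\mathcal S_e=1$ gives the temporal-first evaluation of $I$.

The boundary terms become explicit for a positive integer $\alpha_e=n$. In this case $\rho_e=(ix)^{q_e}\sgn(x)\,\delta^{(n-1)}(x^2-E_e^2)/(n-1)!$, and
\begin{equation}\label{integer}
\int\dd x\,\rho_e(x)h(x)=\frac1{(n-1)!}\left(-\frac{\partial}{\partial E_e^2}\right)^{n-1}\sum_\pm\pm\frac{(\pm iE_e)^{q_e}\,h(\pm E_e)}{2E_e}.
\end{equation}
Here $h$ contains the step function and the tree propagators, and the other $y_f$ are held fixed. The boundary terms are those in which at least one derivative acts on $\theta(\pm E_e-\mu_e)$.

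As a check, take one massless loop with no numerator and $\mu>0$. Equation~\eqref{integer} then gives $(-\partial_{p^2})^{n-1}[\theta(p-\mu)/2p]/(n-1)!$, which is the prescription of Ref.~\cite{GOS}. For general $\alpha$ and $\lambda=0$, we have
\begin{equation}
J(x)=\frac{\sgn(x)\,|x|^{d-2\alpha}}{(4\pi)^{d/2}\,\Gamma(\alpha)\,\Gamma(\frac d2+1-\alpha)},
\end{equation}
and $\int_\mu^\infty\dd x\,J$ reproduces Eq.~\eqref{oneloop}. For $\alpha=1$ and $d=3$, Eq.~\eqref{augmented} gives the familiar $-\mu^2/(8\pi^2)-T^2/24$.

\section{Arbitrary Dimensions $d$}\label{sec:dimension}

To lower the dimension, we study the Mellin transform
\begin{equation}
\mathcal M(u)=\int_0^\infty\dd T\,T^{u-1}\chi(T)\,S(T),
\end{equation}
where $\chi$ is smooth, has compact support, and equals 1 on an arbitrarily chosen interval $[0,T_0]$. Equation~\eqref{expansion} gives the following property:
\begin{quote}
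$(*)$ For $\Re d>2\sigma+2k$, and away from the ultraviolet poles, $\mathcal M$ is holomorphic in $\Re u>-k$, except for simple poles at $u=-2n$ with residues $I_{2n}$.
\end{quote}

We insert Eq.~\eqref{tree} and split the factor of each line into a near part, with $|x_e^2-E_e^2|<1$, and a far part. On the tree, $x_f$ stands for $X_f$. For large $d$ and $\lambda$, a near part paired with $\psi$ decays rapidly in $x_e$ and is holomorphic in $\alpha_e$ on any prescribed bounded set. In each of the resulting pieces, we may therefore continue the exponents of the near lines to $0<\Re\alpha_e<1$. For $\Re u>0$, the piece is then an absolutely convergent integral over $(T,x,G)$.

Its integrand is a product of three kinds of factors:
\begin{enumerate}
\item powers of absolute values of polynomials, with exponents affine in $(u,\alpha,d,\lambda)$;
\item step functions and phases, determined by the signs of polynomials;
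\item $\chi(T)$ and the $\mathcal N_e$.
\end{enumerate}
For either sign of $\xi_e$, a fermionic $\mathcal N_e$ is a smooth function of $T/(T+|\xi_e|)\in[0,1]$. A bosonic one is such a function times $(T+|\xi_e|)/|\xi_e|$. The integral still converges if these smooth functions are replaced by 1.

We compactify each $x_e$ and $G_{ij}$ to a projective line and use Hironaka's theorem in the form given by Atiyah \cite{Atiyah}. For finitely many nonzero real-analytic functions, it provides a proper analytic change of variables, one-to-one outside a set of measure zero. In suitable local coordinates, each function and the Jacobian become a monomial times a nonvanishing analytic function. We apply it to the numerators and denominators of all the polynomials above in the compactified variables, including $T$, $\xi_e$ and $T\pm\xi_e$. On each coordinate orthant, all signs are constant. The ratio $T/(T+|\xi_e|)$ is bounded there, so its monomial has no negative powers and it is smooth up to the boundary.

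After a partition of unity, $\mathcal M$ is a finite sum of integrals
\begin{equation}
\int_0^1\prod_j\dd t_j\,t_j^{l_j-1}\,\varphi(t).
\end{equation}
The $l_j$ are affine in $(u,\alpha,d,\lambda)$ with rational coefficients. The coefficient of $u$ is the order of vanishing of $T$, and is non-negative. No $l_j$ is a non-positive constant, because $\Re l_j>0$ where the piece converges. The function $\varphi$ is smooth in $t$ and entire in the parameters, and its $t$-derivatives grow at most polynomially in $\Im u$.

Integration by parts now continues $\mathcal M$ to all values of the parameters. For $u$ in a vertical strip and bounded $(\alpha,d,\lambda)$, it takes the form
\begin{equation}\label{H}
\mathcal M=\frac{H}{\prod(l_j+n)},
\end{equation}
with finitely many factors, integers $n\geq0$, and $H$ holomorphic and polynomially bounded in $\Im u$. Multiplying $\mathcal M$ by $-u$ amounts to applying $T\partial_T$ to $\chi S$, which preserves the form of the integrand and the $l_j$. Hence $H$ in fact decreases faster than any power of $\Im u$. The same resolution argument, without the variable $T$, shows that each zero-temperature tree term in Eq.~\eqref{augmented} is meromorphic in $(\alpha,d,\lambda)$.

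Next we restrict to $\lambda=0$, and then to the desired exponents $\alpha$. Some denominators in Eq.~\eqref{H} might vanish identically on these subspaces. However, Sec.~\ref{sec:limit} shows that at each step the subspace contains points where $\mathcal M$ is holomorphic, namely with $\Re u>0$ and large generic $d$. Such denominators therefore divide $H$, and by Cauchy's estimates the division preserves the decay in $\Im u$. We are left with a meromorphic function of $(u,d)$. Its poles lie on lines $d=\text{const}$ and on lines
\begin{equation}
u=-(ad+b),\qquad a\in\mathbb Q,\quad b\in\mathbb Q+\sum_e\mathbb Q\,\alpha_e,
\end{equation}
where the pairs $(a,b)$ form finitely many families in which $b$ increases in constant steps.

For $T\leq T_0$, the inverse transform $\int\dd u\,T^{-u}\mathcal M(u)/(2\pi i)$, taken along a vertical line to the right of these poles, continues $S(T)$ meromorphically to all $d$. Shifting the line to the left gives a complete asymptotic expansion, in which each pole contributes $T^{ad+b}$ times a polynomial in $\ln T$.

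Finally, $(*)$ identifies the poles. Consider a polar line other than $u=0,-2,-4,\dots$. For every $k\geq1$ and every generic real $d>2\sigma+2k$, it must satisfy $ad+\Re b\geq k$. Letting $d$ approach $2\sigma+2k$ and taking $k\to\infty$ gives $a\geq1/2$. Along the lines $u=-2n$, the poles are at most simple. Their residues are meromorphic in $d$ and equal $I_{2n}$ for large $d$, so they are the continuations of the $I_{2n}$. The two kinds of lines meet only at countably many values of $d$.

\section{Results}\label{sec:results}

Sections~\ref{sec:general}--\ref{sec:dimension} prove the following statement.

\medskip\noindent\textbf{Theorem.} \emph{Let $S(T)$ be the dimensionally regularized sum-integral \eqref{S} of a vacuum graph as in Sec.~\ref{sec:defs}, with $\Re\alpha_e>0$. Let $I$ be its spatial-first integral, and let $\sigma$ be the sum of $\Re\alpha_e$ over the gapless lines.}
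\begin{enumerate}
\item[(a)] \emph{If $k\geq1$ is an integer, $\Re d>2\sigma+2k$, and $d$ avoids the ultraviolet poles \eqref{UV}, then}
\begin{equation}
S(T)=\sum_{0\leq2n<k}I_{2n}T^{2n}+O(T^k),\qquad I_0=I.
\end{equation}
\emph{In particular, $S(T)\to I$ as $T\to0$ for $\Re d>2\sigma+2$.}
\item[(b)] \emph{The two orders of integration agree once boundary terms are included. As meromorphic functions of $(\alpha,d,\lambda)$,}
\begin{equation}\label{main}
I=\sum_\cT\int\dd^Lx\prod_{e\notin\cT}\big[\theta(x_e-\mu_e)-\theta(-\tau_e)\big]J_\cT(x),
\end{equation}
\emph{and the higher $I_{2n}$ are given by Eq.~\eqref{augmented}.}
\item[(c)] \emph{$S(T)$ and the $I_{2n}$ are meromorphic in the whole $d$ plane. For all $d$ outside a countable set,}
\begin{equation}\label{full}
S(T)\sim\sum_{n\geq0}I_{2n}(d)\,T^{2n}+\sum_jT^{a_jd+b_j}P_j(\ln T),\qquad T\to0.
\end{equation}
\emph{The $P_j$ are polynomials, the $a_j$ take finitely many rational values, all at least $1/2$, and $b_j\in\mathbb Q+\sum_e\mathbb Q\,\alpha_e$. Only finitely many exponents have real part below any given bound.}
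\end{enumerate}

For one massless fermionic loop, the theorem reduces to the result of Ref.~\cite{GOS}. In general, it says that the zero-temperature integral is the $T^0$ coefficient of the sum-integral for generic $d$, whether or not the limit exists. Every term outside the Sommerfeld series has an exponent that grows with $d$, so that setting $T=0$ in dimensional regularization removes it.

A condition on $d$ is needed in part (a), as Eq.~\eqref{example} shows even without bosons. The coefficient of $\sigma$ cannot be lowered in a bound that holds for all graphs, since a single massless bosonic loop is proportional to $T^{d+1-2\alpha}$. When Eq.~\eqref{main} is used in practice, the trees should be summed before $\lambda$ is set to zero. We have shown regularity at $\lambda=0$ only for the sum.

\section{Discussion}

The theorem applies to the vacuum diagrams of QED and QCD at any order, including the self-energy insertions that raise propagators. It gives the zero-temperature integrals that serve as the starting point of high-order calculations \cite{Ghisoiu,ADK} a precise meaning, as coefficients in Eq.~\eqref{full}. It also extends their temporal-first evaluation to non-integer exponents. Near $d=3$, one should extract these coefficients at generic $d$ and expand in $3-d$ afterwards. If a term in the second sum of Eq.~\eqref{full} has an exponent with non-positive real part, the limit of that graph at fixed $d$ is a separate question, and can fail to exist.

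Reference~\cite{GOS} cautions against generating raised propagators by mass derivatives taken outside the spatial integral. The estimate \eqref{bound} identifies a safe way to do so. A derivative with respect to $m_e^2$ only inserts a factor $-s_e$, so for sufficiently large $d$ it commutes with all integrations and with the limit $T\to0$. This holds also for the one-sided derivative at $m_e=0$. The continuation in $d$ must then be performed last.

Two questions remain open. First, our proof constrains the exponents $a_jd+b_j$ but does not list them for a given graph, so the bound in part (a) will often be far from optimal. Second, we have not treated external momenta. With them, distinct lines need not have independent $p_e^2$, and further problems with the order of integration are known to occur \cite{TGB,NO}.

\end{document}
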